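\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear,round]{natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\f}{\mathcal F}
\newcommand{\II}{\mathcal I}
\newcommand{\BB}{\mathcal B}
\newcommand{\VV}{\mathcal V}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\KK}{\mathcal K}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\toop}{\stackrel{\PP}{\longrightarrow}}
\newcommand{\tols}{~\stackrel{\mathcal L-(s)}{\longrightarrow}~}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{ass}[prop]{Assumption}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[prop]{Example}
\newtheorem{rem}[prop]{Remark}

\begin{document}

\title{Optimal estimation of the entire quadratic covariation from asynchronous observations in the presence of jumps}
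\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how accurately the quadratic covariation of a multivariate semimartingale, co-jumps included, can be estimated from asynchronous observations. For every finite sampling scheme, the Hayashi--Yoshida estimator is exactly minimax over all martingales whose predictable covariation rate is bounded in spectral norm. It is nevertheless inefficient in general. We derive the sharp local asymptotic minimax bound and construct an estimator which attains it, exactly for jumps of finite activity and up to an arbitrarily small loss for jumps of any activity. Its feasible stable central limit theorem needs only continuity of the volatility and no convergence of the sampling scheme. The bound is computed in closed form for nested and interlaced grids.\\[.2cm]
{\it Keywords}: asynchronous observations, co-jumps, efficiency bound, Hayashi--Yoshida estimator, minimax risk, quadratic covariation
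\end{abstract}

\section{Introduction}

The quadratic covariation is the basic measure of joint variability of a semimartingale $X$, and its estimation is among the most studied problems in high-frequency statistics. For equidistant data the limit theory is classical; see \citet{bs2004} for continuous paths and \citet{jacod2008} for processes with jumps. Prices of different assets, however, are recorded at different times. The standard remedy is due to \citet{hy2005}, who sum the products of all increments over overlapping intervals. Central limit theorems for this HY-estimator were obtained by \citet{hy2008,hy2011} in the continuous case. \citet{bv2015} allowed for jumps, so that the target becomes
\begin{align}\label{qv}
[X]_1=\int_0^1 c_s\,ds+\sum_{s\le 1}\Delta X_s\Delta X_s^\top ,
\end{align}
with $c$ the spot covariance matrix. They showed how co-jumps and idiosyncratic jumps enter the asymptotic variance.

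Whether this variance can be improved is a question about lower bounds, and these are available in several neighbouring situations. For integrated volatility of a continuous process we refer to \citet{cdg2013} and \citet{rsw2017}. \citet{cdg2014} prove a convolution theorem for finitely many jumps of a one-dimensional process on a regular grid. For asynchronous observations of a parametric diffusion, \citet{oy2014} construct a quasi-likelihood estimator which outperforms the HY-estimator, and \citet{ogihara2015} proves its efficiency; see \citet{ou2026} for quasi-likelihood methods with L\'evy processes. Under microstructure noise the effect of asynchronicity is of smaller order. The bound for continuous paths is then known from \citet{bhmr2014} and \citet{holtz2018}, and estimators which allow for jumps are studied by \citet{bw2015} and \citet{koike2016}.

None of these results gives a bound for \eqref{qv} under asynchronous sampling. The HY-estimator is widely regarded as optimal outside of parametric models, and statements to this effect, for continuous paths, can be found in \citet{dy2011}, \citet{bhmr2014} and \citet{bv2015}. The parametric gains do not refute this view. A likelihood weights the covariation unevenly in time, which can cause a bias when the volatility is rough or when there are jumps too small to be detected. Nor can the two terms in \eqref{qv} be treated one at a time: by \citet{jr2014}, the first cannot in general be estimated at the rate $n^{-1/2}$ when the jumps have infinite variation, although the sum can.

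We answer the question in three steps. First, the HY-estimator is optimal in the worst case, and this holds exactly. For every dimension and every finite scheme it minimizes the maximal mean squared error, among all estimators, over the martingales with jumps whose predictable covariation rate is bounded in spectral norm (Theorem \ref{theo1}). Second, it is not optimal locally. Products of increments over \emph{disjoint} intervals are martingale terms, so they cause no bias, but they are correlated with the error of the HY-estimator. We remove this part of the error, and we clean the large jumps of the Brownian contribution as far as the neighbouring increments permit. The resulting estimator obeys a feasible central limit theorem for jumps of any activity (Theorem \ref{theo2}). Third, no further improvement is possible (Theorem \ref{theo3}). The gain is substantial. Idiosyncratic jumps contribute nothing to the efficient variance for $[X^{(1)},X^{(2)}]_1$, and the relative efficiency of the HY-estimator can be arbitrarily close to zero even for a Brownian motion.

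The finite-sample theory is the subject of Section \ref{sec:2}. In Section \ref{sec:3} we introduce the bound and the new estimator and state the central limit theorem. Section \ref{sec:4} contains the lower bounds, and Section \ref{sec:5} compares both estimators for particular schemes, among them Poisson sampling. All proofs are collected in the Appendix.

\section{The baseline case: martingales on a fixed grid}\label{sec:2}

Let $X$ be a $d$-dimensional semimartingale on $[0,1]$ whose $l$-th component is observed at times $0=t_0^{(l)}<\dots<t_{n_l}^{(l)}=1$. The times are deterministic unless stated otherwise. We denote by $\II$ the collection of all intervals $I=(t_{i-1}^{(l)},t_i^{(l)}]$, each carrying the label $l(I)=l$ of its component, and by $\Delta_IX$ the increment of $X^{(l(I))}$ over $I$. The interval with label $l$ which contains $t$ is $I_l(t)$, and $I\sim J$ means $I\cap J\neq\emptyset$. We write $\|\cdot\|$ for the Euclidean and the spectral norm, $\|\cdot\|_p$ for the Schatten norms of a matrix, $|x|_\infty=\max_l|x_l|$, and $\|c\|_\infty=\sup_t\|c_t\|$.

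Fix a symmetric $d\times d$ matrix $g\ne0$. Our target is
\[\theta=\tr(g[X]_1).\]
For $d=2$, the choice $g_{12}=g_{21}=1/2$, $g_{11}=g_{22}=0$ gives $\theta=[X^{(1)},X^{(2)}]_1$. The estimators constructed below are linear in $g$ and thus define estimators of the whole matrix $[X]_1$.

The vector of standardized increments is
\[
Y=\big(|I|^{-1/2}\Delta_IX\big)_{I\in\II}=\int_0^1\varphi_t\,dX_t,\qquad (\varphi_t)_{I,l}=|I|^{-1/2}1_{\{I=I_l(t)\}} .
\]
For a function $c$ with values in the symmetric $d\times d$ matrices, set $C(c)=\int_0^1\varphi_tc_t\varphi_t^\top dt$. This is the covariance matrix of $Y$ if $X$ is a martingale with deterministic covariation rate $c$. Since $C(\Id)=\Id$, upper and lower bounds on the spectrum of $c$ carry over to $C(c)$. In this notation the HY-estimator reads
\[
\hat\theta^{HY}=Y^\top HY,\qquad H_{IJ}=g_{l(I)l(J)}\sqrt{|I||J|}\;1_{\{I\sim J\}} .
\]
Let $\BB$ be the space of symmetric matrices $B$ with $B_{IJ}=0$ whenever $I\sim J$. Every $A\in H+\BB$ satisfies
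\begin{align}\label{diag}
\varphi_t^\top A\varphi_t=g,\qquad 0<t\le1,
\end{align}
so that $Y^\top AY$ gives the correct weight to the covariation at each instant. For bounded and uniformly positive definite $c$ we define
\begin{align}\label{Vc}
\VV(c)=\min_{A\in H+\BB}2\tr\big((AC(c))^2\big).
\end{align}
This is an instance of the minimum variance quadratic unbiased estimation of \citet{rao1971}. The unique minimizer $A(c)\in H+\BB$ is characterized by the linear equations
\begin{align}\label{foc}
\big(C(c)A(c)C(c)\big)_{IJ}=0\quad\text{whenever }I\cap J=\emptyset .
\end{align}

For a positive definite matrix $\Sigma$, let $\mathcal M(\Sigma)$ be the class of all square-integrable c\`adl\`ag martingales with $X_0=0$ whose predictable covariation satisfies $d\langle X\rangle_t\le\Sigma\,dt$. There is no further restriction on the jumps, and a Brownian part need not be present.

\begin{theo}\label{theo1}
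The following holds for every sampling scheme.
\begin{itemize}
\item[(i)] If $X\in\mathcal M(\Sigma)$ and $A\in H+\BB$, then $Y^\top AY-\theta$ is centred and
$\E[(Y^\top AY-\theta)^2]\le2\tr((AC(\Sigma))^2)$, with equality if $\langle X\rangle_t=t\Sigma$.
\item[(ii)] If $\Sigma$ is diagonal, then the HY-estimator is exactly minimax:
\begin{align}\label{exact}
\inf_T\sup_{X\in\mathcal M(\Sigma)}\E[(T-\theta)^2]=\sup_{X\in\mathcal M(\Sigma)}\E[(\hat\theta^{HY}-\theta)^2]=\VV(\Sigma),
\end{align}
where $T$ ranges over all measurable functions of the observations. If the times are random and independent of $X$, then \eqref{exact} holds with $\E[\VV(\Sigma)]$ on the right.
\end{itemize}
\end{theo}

\begin{rem}
For $\theta=[X^{(1)},X^{(2)}]_1$ and $\Sigma=\Id$, the minimax risk is the sum of $|I||J|$ over all overlapping pairs with labels $1$ and $2$. For $d=1$ and $g=\Sigma=1$, realized variance is exactly minimax on every grid, with risk $2\sum_I|I|^2$. The lower bound is due to the jumps. Two idiosyncratic jumps in overlapping intervals produce the same data as one co-jump, and an estimator with bounded risk has to treat them as such. \qed
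\end{rem}

\section{Asymptotics for general semimartingales}\label{sec:3}

If $\Sigma$ is not diagonal, then $Y^\top A(\Sigma)Y$ typically improves on the HY-estimator. We now show that this gain is available when the covariance is unknown and random, and that a second gain arises at the large jumps. Suppose that $X$ is an It\^o semimartingale on $(\Omega,\f,(\f_t),\PP)$,
\begin{align*}
X_t=X_0+\int_0^tb_s\,ds+\int_0^t\sigma_s\,dW_s&+\int_0^t\!\!\int\delta(s,z)1_{\{\|\delta(s,z)\|\le1\}}(\mu-\nu)(ds,dz)\\
&+\int_0^t\!\!\int\delta(s,z)1_{\{\|\delta(s,z)\|>1\}}\mu(ds,dz).
\end{align*}
Here $W$ is a $d$-dimensional Brownian motion, $\delta$ is predictable, and $\mu$ is a Poisson random measure with compensator $\nu(ds,dz)=ds\,\lambda(dz)$ for a $\sigma$-finite measure $\lambda$ on a Polish space.

\begin{ass}\label{coeff}
The drift $b$ is locally bounded, and $c=\sigma\sigma^\top$ is continuous and positive definite. There are stopping times $T_j\uparrow\infty$ and functions $\gamma_j\in L^2(\lambda)$ with $\|\delta(s,z)\|\wedge1\le\gamma_j(z)$ for $s\le T_j$.
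\end{ass}

This admits leverage, rough volatility and every Blumenthal--Getoor index in $[0,2]$. We speak of \emph{finite activity} if the $\gamma_j$ can be chosen with $\lambda(\gamma_j>0)<\infty$. The scheme now depends on an index $n$, which we mostly suppress.

\begin{ass}\label{scheme}
We have $\#\II=O(n)$ and $\sum_{I\in\II}|I|^4=O(n^{-3})$.
\end{ass}

In particular, the mesh satisfies $\pi_n=\max_I|I|=O(n^{-3/4})$. The assumption concerns each component separately, and no functional of the observation times has to converge.

\begin{exa}\label{poisson}
Random times which are independent of $X$ are covered by conditioning, provided that every subsequence has a further one along which Assumption \ref{scheme} holds almost surely. This is true for Poisson processes with intensities proportional to $n$, with $0$ and $1$ added, since $\#\II/n$ and $n^3\sum_I|I|^4$ then converge in probability. \qed
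\end{exa}

\subsection{The bound and the estimator}

A jump of size $x\ne0$ at time $s$ affects the increments over the intervals in $D=\{I_l(s):x_l\neq0\}$. Set
\begin{align}\label{Zc}
\ZZ(c;s,x)=4\,a^\top\Gamma a,\qquad a=\big(|I|^{1/2}(gx)_{l(I)}\big)_{I\in D},\qquad\Gamma=\big((C(c)^{-1})_{DD}\big)^{-1}.
\end{align}
For a Gaussian vector with covariance $C(c)$, the matrix $\Gamma$ is the conditional covariance of the coordinates in $D$ given all others. The efficiency bound will be
\begin{align}\label{bound}
V_n=\VV(c)+\sum_{s\le1:\,\Delta X_s\neq0}\ZZ(c;s,\Delta X_s).
\end{align}
It is of exact order $1/n$ in probability. The corresponding quantity for the HY-estimator, which underlies the limit theorem of \citet{bv2015}, is
\[
V_n^{HY}=2\tr\big((HC(c))^2\big)+4\sum_{s\le1}\|C(c)^{1/2}H\varphi_s\Delta X_s\|^2 .
\]
We have $V_n\le V_n^{HY}$ term by term, by \eqref{Vc} and because
\begin{align}\label{krig}
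a=(H\varphi_sx)_D\qquad\text{and}\qquad a^\top\Gamma a=\min\{w^\top C(c)w:\ w_D=a\}.
\end{align}

To define the estimator, let $k_n=\lceil n^{1/8}\rceil$ and $m=k_n^2$. We call $(j/m,(j+1)/m]$ the $j$-th block, $0\le j<m$, and write $\II_j$ for the set of intervals contained in it. For a matrix $M$ indexed by $\II$, the submatrix on $\II_j\times\II_j$ is denoted by $M_{[j]}$. Choose a threshold $v>0$.

\begin{itemize}
\item[(1)] \emph{Pilot.} Let $\tilde c_j$ be $m$ times the matrix-valued HY-estimator computed from the intervals in $\II_j$. On block $j\ge k_n$, let $\hat c$ be the entrywise median of $\tilde c_{j-k_n},\dots,\tilde c_{j-1}$, or the identity if this median is not positive definite. On the earlier blocks use the value of block $k_n$. Put $\hat C=C(\hat c)$.

\item[(2)] \emph{Weights.} For a function $c'$, let $\tilde A(c')$ arise from $H$ by replacing each $H_{[j]}$, $j\ge k_n$, with the solution of problem \eqref{Vc} for the matrices $H_{[j]}$ and $C(c')_{[j]}$. Then $\tilde A(c')\in H+\BB$. Put $\hat A=\tilde A(\hat c)$.

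\item[(3)] \emph{Large jumps.} Let $\hat D$ be the set of all $J$ with $|\Delta_JX|>n^{-1/4}$ for which some $I\sim J$, possibly $J$ itself, has $|\Delta_IX|>v$. Let $Y^\circ$ be $Y$ with the coordinates in $\hat D$ set to zero. Define $\hat Z$ on each set $D=\hat D\cap\II_j$ by
\[\hat Z_D=\big((\hat C_{[j]}^{-1})_{DD}\big)^{-1}\big(\hat C_{[j]}^{-1}Y_{\II_j}\big)_D,\]
which is $Y_D$ minus its linear prediction from the other increments of the block. On all remaining coordinates let $\hat Z=Y-Y^\circ$.
\end{itemize}
The estimator and an estimator of its variance are
\begin{align}
\hat\theta^v_n&=Y^{\circ\top}\hat AY^\circ+\hat Z^\top H\hat Z,\label{est}\\
\hat V^v_n&=4\|\hat C^{1/2}\hat AY^\circ\|^2-2\tr\big((\hat A\hat C)^2\big)+4\,\hat a^\top\big((\hat C^{-1})_{\hat D\hat D}\big)^{-1}\hat a,\qquad\hat a=(H\hat Z)_{\hat D}.\label{varest}
\end{align}
We set $\hat V_n^v=1$ if the expression in \eqref{varest} is not positive. Jumps below the threshold remain in $Y^\circ$, where \eqref{diag} ensures that they are counted correctly. They never have to be separated from the Brownian part, which is why their activity plays no role.

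\subsection{Limit theory}

Call $v>0$ \emph{admissible} if almost surely no jump has $|\Delta X_s|_\infty=v$. All but countably many values are admissible. By $N$ we denote a standard normal variable independent of $\f$.

\begin{theo}\label{theo2}
Suppose that Assumptions \ref{coeff} and \ref{scheme} hold.
\begin{itemize}
\item[(i)] For every admissible $v$ we have the $\f$-stable central limit theorem
\begin{align}\label{clt}
\big(\hat V_n^v\big)^{-1/2}\big(\hat\theta_n^v-\theta\big)\tols N .
\end{align}
\item[(ii)] For every $\epsilon>0$, along admissible values of $v$,
\[\lim_{v\to0}\limsup_{n\to\infty}\PP\big(|\hat V_n^v/V_n-1|>\epsilon\big)=0 .\]
\item[(iii)] There is a sequence $v_n\to0$ for which \eqref{clt} holds and $\hat V_n^{v_n}/V_n\toop1$, so that
\[V_n^{-1/2}\big(\hat\theta_n^{v_n}-\theta\big)\tols N .\]
In the case of finite activity one may take $v_n=n^{-1/4}$.
\end{itemize}
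\end{theo}

\begin{rem}
For infinite activity the sequence in (iii) depends on the law of $X$, and we do not claim that one sequence serves all laws. A fixed threshold requires no such knowledge. It gives asymptotically exact confidence intervals by (i), and the proof of (ii) bounds the loss in terms of the second moment of the jumps below $v$. \qed
\end{rem}

\section{Lower bounds}\label{sec:4}

As usual, it suffices to prove a lower bound in a submodel. We choose one in which every volatility path and every finite configuration of jump sizes occurs. Fix $k\ge0$ and non-empty sets $L_1,\dots,L_k\subset\{1,\dots,d\}$, and let
\begin{align}\label{sub}
X_t=\int_0^tc_s^{1/2}\,dW_s+\sum_{p=1}^kx_p(\tau_p)1_{\{\tau_p\le t\}},
\end{align}
where the $\tau_p$ are i.i.d.\ uniform on $(0,1)$ and independent of $W$. The parameter is $\vartheta=(c,x_1,\dots,x_k)$. Here $c$ is a continuous positive definite function. Each $x_p$ is a bounded Borel function with values in $\R^d$, whose coordinates in $L_p$ are bounded away from zero and whose other coordinates vanish. With the supremum norm, the parameter set $\Theta$ is an open subset of a Banach space.

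One more condition on the scheme is needed. An overlap which is far too short carries no information on the volatility, but it still imposes a constraint in \eqref{Vc}.

\begin{ass}\label{ties}
For each $L>0$, the number of pairs $(I,J)$ with $0<|I\cap J|\le L\sqrt{|I||J|/n}$ is $o(n)$.
\end{ass}

For intervals of length about $1/n$ this only restricts overlaps of order $n^{-3/2}$ or less. Exact ties are allowed. Under Poisson sampling the expected number of such pairs is $o(n)$ by scaling, so the assumption holds in the sense of Example \ref{poisson}.

Let $\ell\ge0$ be bounded, continuous, even and non-decreasing on $[0,\infty)$. The risk of an estimator $T$ is $R_n(T,\vartheta)=\E_\vartheta[\ell(V_n^{-1/2}(T-\theta))]$.

\begin{theo}\label{theo3}
Suppose that Assumptions \ref{scheme} and \ref{ties} hold, and let $(T_n)$ be any sequence of estimators.
\begin{itemize}
\item[(i)] For every non-empty open set $\mathcal U\subset\Theta$,
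\[\liminf_{n\to\infty}\sup_{\vartheta\in\mathcal U}R_n(T_n,\vartheta)\ge\E[\ell(N)].\]
\item[(ii)] The set of all $\vartheta$ with $\limsup_nR_n(T_n,\vartheta)<\E[\ell(N)]$ is meagre in $\Theta$.
\item[(iii)] The bound is attained locally uniformly: with $v_n=n^{-1/4}$ we have $R_n(\hat\theta_n^{v_n},\vartheta_n)\to\E[\ell(N)]$ whenever $\vartheta_n\to\vartheta\in\Theta$.
\end{itemize}
\end{theo}

No regularity or unbiasedness is required of $T_n$. The least favourable volatilities oscillate at the scale of the sampling intervals, so one might hope to do better when the volatility is smooth. The second part of the following corollary shows that unrestricted small jumps rule this out, even if the volatility is constant and known. The first part complements Theorem \ref{theo1}.

\begin{cor}\label{cor}
Suppose that Assumptions \ref{scheme} and \ref{ties} hold, and let $\Sigma$ be positive definite.
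\begin{itemize}
\item[(i)] We have $\inf_T\sup_{X\in\mathcal M(\Sigma)}\E[(T-\theta)^2]=(1+o(1))\VV(\Sigma)$.
\item[(ii)] Let $\mathcal J_\epsilon$ be the class of processes $X=\Sigma^{1/2}W+M$, where $M$ is an independent, symmetric and possibly time-inhomogeneous compound Poisson process with $\|\Delta M\|\le\epsilon$ and $d\langle M\rangle_t\le\epsilon\Sigma\,dt$. For every $\epsilon>0$,
\[\liminf_{n\to\infty}\inf_T\sup_{X\in\mathcal J_\epsilon}\E\big[\ell\big(\VV(\Sigma)^{-1/2}(T-\theta)\big)\big]\ge\E[\ell(N)].\]
\end{itemize}
\end{cor}

\begin{rem}
Two limits of Theorem \ref{theo3} should be stated. First, the sets $L_p$ are kept fixed in its neighbourhoods. The estimator does not know them, but its gain at an idiosyncratic jump is not uniform over co-jumps with one vanishingly small coordinate. Second, for random schemes the theorem bounds the risk conditionally on the observation times. We do not determine the local bound for the risk averaged over a known law of the times, which can be smaller. \qed
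\end{rem}

\section{Comparison with the HY-estimator}\label{sec:5}

For $d=1$ the matrix $C(c)$ is diagonal and $V_n=V_n^{HY}$, so realized variance cannot be improved on any of our grids. Now let $d=2$ and $\theta=[X^{(1)},X^{(2)}]_1$, and let $c$ be constant with unit variances and correlation $\rho$. Then $a=0$ in \eqref{Zc} for every idiosyncratic jump, and these jumps drop out of the bound. For the continuous part, let $\mathcal T$ be the set of times at which exactly one component is observed. For $t\in\mathcal T$, let $\Delta_t^-$ and $\Delta_t^+$ be the distances to the previous and the next observation of either component.

\begin{prop}\label{gap}
For every scheme, $2\tr((HC(c))^2)-\VV(c)\ge\rho^2\sum_{t\in\mathcal T}\Delta_t^-\Delta_t^+$.
\end{prop}

In view of Theorem \ref{theo1} (i), the HY-estimator fails to have minimum variance among unbiased estimators as soon as $\rho\neq0$ and one observation is asynchronous. Table \ref{tab} summarizes the following three examples.

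\begin{exa}
Let $X^{(1)}$ be observed at the multiples of $1/n$ and $X^{(2)}$ at the multiples of $1/(hn)$, for an integer $h$. Writing $X^{(l)}(I)$ for the increment over $I$, consider
\[\sum_{l(I)=1}\big(X^{(1)}(I)-\rho X^{(2)}(I)\big)X^{(2)}(I)+\rho\sum_{l(J)=2}X^{(2)}(J)^2,\]
a regression estimator in the spirit of \citet{anderson1957}. Its matrix lies in $H+\BB$. For a Brownian motion, $X^{(1)}-\rho X^{(2)}$ is independent of $X^{(2)}$, and so the estimator is uncorrelated with all products of increments over disjoint intervals. This is \eqref{foc}, whence $n\VV(c)=1-\rho^2+2\rho^2/h$. The same independence gives the conditional variance in \eqref{Zc}. The relative efficiency of the HY-estimator tends to zero as $h\to\infty$ and $|\rho|\to1$. \qed
\end{exa}

\begin{exa}
Let $X^{(1)}$ be observed at the times $i/n$ and $X^{(2)}$ at the times $(i+1/2)/n$, and put $\bar\rho=\sqrt{1-\rho^2}$. By the locality argument in the proof of Lemma \ref{lemdet}, we may ignore end effects and pass to circulant matrices of size $2n$. The symbols of $C(c)$ and $nH$ are $1+\rho\cos\omega$ and $\cos\omega$. Let $\langle\cdot\rangle$ denote the average over $\omega$. Then $n\VV(c)$ tends to the minimum of $4\langle f^2(1+\rho\cos)^2\rangle$ subject to $\langle f\rangle=0$ and $\langle f\cos\rangle=1/2$. The averages $G_i=\langle\cos^i(1+\rho\cos)^{-2}\rangle$ are $G_0=\bar\rho^{-3}$, $G_1=-\rho\bar\rho^{-3}$ and $G_2=\bar\rho^{-3}-(\bar\rho+\bar\rho^2)^{-1}$. Therefore
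\[n\VV(c)\to\frac{G_0}{G_0G_2-G_1^2}=1+\sqrt{1-\rho^2}.\]
For $\rho^2>(\sqrt5-1)/2$ this is less than the value $1+\rho^2$ for synchronous data. At a co-jump, the first two Fourier coefficients of $(1+\rho\cos\omega)^{-1}$ show that the limit of $\Gamma$ has diagonal entries $(1+\bar\rho)/2$ and off-diagonal entries $\rho/2$. \qed
\end{exa}

\begin{exa}
Consider two independent Poisson processes with intensity $n$, and average all variances over the times. The values for the HY-estimator are those of \citet{bv2015}. Let $F$ be the sum of the products of adjacent increments of the same component. For a Brownian motion, Isserlis' formula gives $n\operatorname{Cov}(\hat\theta^{HY},F)\to2\rho$ and $n\operatorname{Var}(F)\to2+\rho^2/2$. Subtracting the best multiple of $F$ yields the upper bound for $\VV(c)$ in Table \ref{tab}. The bound for a co-jump follows from $\Gamma\le C(c)_{DD}$. Both are equalities for $\rho=0$. In the three simulation scenarios of \citet{bv2015} with $\rho=0$, the limit of $n\E[V_n^{HY}]$ is $12$, $20$ and $12$, whereas that of $n\E[V_n]$ is $8$, $8$ and $4$. \qed
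\end{exa}

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.5}
\caption{\label{tab}Asymptotic variances, multiplied by $n$.}
\vspace*{.2cm}
\begin{tabular}{|l|cc|cc|}
\hline
&\multicolumn{2}{c|}{continuous part}&\multicolumn{2}{c|}{co-jump $x=(x_1,x_2)$}\\
&HY&bound&HY&bound\\
\hline
nested&$1+\rho^2$&$1-\rho^2+\frac{2\rho^2}h$&$\|x\|^2+2\rho x_1x_2$&$\bar\rho^2x_2^2+\frac{(x_1+\rho x_2)^2}h$\\
interlaced&$2+\frac32\rho^2$&$1+\bar\rho$&$2\|x\|^2+3\rho x_1x_2$&$\frac{1+\bar\rho}2\|x\|^2+\rho x_1x_2$\\
Poisson&$4+3\rho^2$&$\le4+3\rho^2-\frac{8\rho^2}{4+\rho^2}$&$4\|x\|^2+6\rho x_1x_2$&$\le2\|x\|^2+2\rho x_1x_2$\\
\hline
\end{tabular}
\begin{quote}Note. Here $\bar\rho=\sqrt{1-\rho^2}$. For an idiosyncratic jump the HY column still applies, and the bound is zero.\end{quote}
\end{table}

\section*{Appendix}
\appendix

\section{Preliminaries}\label{appA}

We write $K$ for constants which may change from line to line. For a fixed $K_0>1$, let $\KK$ be the set of measurable functions on $[0,1]$ whose values are symmetric matrices with spectrum in $[1/K_0,K_0]$. Under Assumption \ref{scheme} we have $m\pi_n\to0$.

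We start with the structure of the overlaps. An interval $J$ meets at most two intervals of a given label which are at least as long as $J$, for otherwise it would strictly contain one of them. Hence $\{(I,J):I\sim J\}$ is a disjoint union of at most $4d^2$ sets $P$, each of which has, up to transposition, the following two properties: every column $J$ contains at most one element $(I(J),J)$, and $|J|\le|I(J)|$.

The restriction of $H$ to such a set has rows with disjoint supports. Row $I$ has norm at most $K|I|$, because the shorter intervals of one label which meet $I$ have total length at most $3|I|$. Thus
\begin{align}\label{Hbound}
\|H\|_2^2\le K\sum_I|I|^2,\qquad\|H\|_4^4\le K\sum_I|I|^4,\qquad\|H\|\le K\pi_n ,
\end{align}
and the same holds for principal submatrices, with the sums restricted accordingly. Moreover, the restriction of any matrix $M$ to $P$ is the expectation of $(\varepsilon_IM_{IJ}\varepsilon_{I(J)})_{I,J}$, where the $\varepsilon_I$ are independent signs and $\varepsilon_{I(J)}=0$ for an empty column. It is therefore a contraction in every Schatten norm. So the orthogonal projection $\Pi$ onto $\BB$, which deletes the entries with $I\sim J$, satisfies
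\begin{align}\label{Pibound}
\|\Pi M\|_4\le K\|M\|_4 .
\end{align}

The next lemma uses approximation by matrix polynomials, as in \citet{dms1984}.

\begin{lem}\label{lemdet}
Under Assumption \ref{scheme}, the following holds uniformly in $c',c''\in\KK$.
\begin{itemize}
\item[(a)] We have $K^{-1}\le\sqrt n\|A(c')\|_2\le K$ and $\sqrt n\|A(c')-A(c'')\|_2\le K\|c'-c''\|_\infty$, and the same for $\tilde A$.
\item[(b)] There are $\varrho<1$ and matrices $A_i$, $i\ge0$, with $\sqrt n\|A(c')-A_i\|_2\le K\varrho^i$ and $\|A_i\|_4\le K^{i+1}n^{-3/4}$.
\item[(c)] We have $\sqrt n\|\tilde A(c')-A(c')\|_2\to0$ and $\sqrt n\|\tilde A(c')\|\to0$.
\item[(d)] Let $C=C(c')$ and $\eta_n/\pi_n\to\infty$. Then $(C^{-1})_{IJ}\to0$ uniformly over $I,J$ at distance at least $\eta_n$. Also $(C^{-1})_{IJ}-(C_{[j]}^{-1})_{IJ}\to0$ uniformly over $I,J\in\II_j$ at distance at least $\eta_n$ from the ends of block $j$.
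\end{itemize}
\end{lem}

\begin{proof}
(a) H\"older's inequality gives $\sum|I|^2\le(\sum|I|)^{2/3}(\sum|I|^4)^{1/3}$, so $\|H\|_2^2\le K/n$ by \eqref{Hbound}. If $g_{ll'}\ne0$, then $\|H\|_2^2\ge g_{ll'}^2\sum_{l(I)=l}|I|^2\ge1/(Kn)$ by the Cauchy--Schwarz inequality. Equip the symmetric matrices with the trace inner product. The operator $\mathcal C':M\mapsto C(c')MC(c')$ is self-adjoint with spectrum in $[K_0^{-2},K_0^2]$, and $H$ is orthogonal to $\BB$. Hence $\|H\|_2\le\|A(c')\|_2\le K_0^2\|H\|_2$. The difference $A(c')-A(c'')$ lies in $\BB$, and \eqref{foc} gives
\[\Pi\mathcal C'\big(A(c')-A(c'')\big)=\Pi(\mathcal C''-\mathcal C')A(c'').\]
This proves the Lipschitz bound. For $\tilde A$, apply both arguments on each block and sum the squares.

(b) Set $A_0=H$ and $A_{i+1}=A_i-K_0^{-2}\Pi\mathcal C'A_i$. Then $A_i-A(c')\in\BB$, and each step multiplies this difference by $\Id-K_0^{-2}\Pi\mathcal C'$, which has norm at most $\varrho=1-K_0^{-4}$ on $\BB$. The bound for $\|A_i\|_4$ follows from \eqref{Hbound} and \eqref{Pibound}.

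(c) Both $A(c')$ and $\tilde A(c')$ are images of $H$ under linear maps which are bounded for $\|\cdot\|_2$. Fix $i$ and write $H=H'+H''$, where $H'$ keeps the entries for which $I$ and $J$ lie in a block $j\ge k_n$ at distance at least $i\pi_n$ from its ends. The intervals which occur in $H''$ lie in a set of measure at most $k_n/m+K(i+2)m\pi_n\to0$. So \eqref{Hbound} and H\"older's inequality give $\sqrt n\|H''\|_2\to0$.

As $C(c')_{IJ}=0$ unless $I\sim J$, one step of the iteration in (b) spreads the support by at most $\pi_n$. Started from $H'$, its first $i$ steps therefore coincide with those for the blockwise problems. It follows that $\limsup_n\sqrt n\|\tilde A(c')-A(c')\|_2\le K\varrho^i$, and we let $i\to\infty$. Similarly, (b) gives $\limsup_n\sqrt n\|A(c')\|\le K\varrho^i$ for every $i$, which yields the second claim.

(d) The series $C^{-1}=K_0^{-1}\sum_i(\Id-C/K_0)^i$ and its analogue for $C_{[j]}$ converge geometrically. Row $I$ of the $i$-th term only involves intervals within distance $i\pi_n$ of $I$.
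\end{proof}

For semimartingales $M,M'$ and a symmetric matrix $A$, put $Y_t(M)=\int_0^t\varphi_s\,dM_s$, $Y(M)=Y_1(M)$ and
\[Q_A(M,M')=Y(M)^\top AY(M')-\int_0^1\tr\big(\varphi_t^\top A\varphi_t\,d[M,M']_t\big).\]
A square-integrable martingale has \emph{rate} $\kappa$ if $d\langle M\rangle_t\le\kappa\,\Id\,dt$. A bounded random vector $w$ is \emph{adapted} if $w_I$ is measurable at the left endpoint of $I$. A bounded symmetric random matrix is adapted if all its rows are.

\begin{lem}\label{lemmom}
Let $M,M'$ have rates $\kappa,\kappa'$, and let $w$ and $A$ be adapted. Then, for $\epsilon,\eta>0$,
\begin{subequations}
\begin{align}
\PP\big(|w^\top Y(M)|>\epsilon\big)&\le\kappa\eta^2/\epsilon^2+\PP(\|w\|\ge\eta),\label{e1}\\
\E\big[\|AY(M)\|^2\big]&\le\kappa\,\E\big[\|A\|_2^2\big],\label{e2}\\
\E\big[Q_A(M,M')^2\big]&\le4\kappa\kappa'\,\E\big[\|A\|_2^2\big].\label{e3}
\end{align}
If $F_t=\int_0^tf_s\,ds$ and $w$ is any vector supported on intervals contained in a set $S$, then
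\begin{align}\label{e4}
|w^\top Y(F)|\le\|w\|\,\|f1_S\|_{L^2}.
\end{align}
\end{subequations}
\end{lem}

\begin{proof}
We have $w^\top Y(M)=\int(\varphi_t^\top w)^\top dM_t$ with a predictable integrand, and $\int\|\varphi_t^\top w\|^2dt=\|w\|^2$. Lenglart's inequality gives \eqref{e1}, It\^o's isometry for each row gives \eqref{e2}, and the Cauchy--Schwarz inequality gives \eqref{e4}. Integration by parts yields
\begin{align}\label{ibp}
Q_A(M,M')=\int_0^1\big(\varphi_t^\top AY_{t-}(M)\big)^\top dM'_t+\int_0^1\big(\varphi_t^\top AY_{t-}(M')\big)^\top dM_t .
\end{align}
The rows of $\varphi_t^\top A$ are adapted. By two applications of the isometry, each integral thus has second moment at most $\kappa\kappa'\int\E[\|\varphi_t^\top A\|_2^2]\,dt=\kappa\kappa'\E[\|A\|_2^2]$.
\end{proof}

\section{Proof of Theorem \ref{theo1}}

By \eqref{diag} we have $Y^\top AY-\theta=Q_A(X,X)$, which is centred by \eqref{ibp}. Two applications of It\^o's isometry give
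\[\E[Q_A(X,X)^2]\le4\int_0^1\!\!\int_0^t\tr\big(\Sigma\varphi_t^\top A\varphi_s\Sigma\varphi_s^\top A\varphi_t\big)\,ds\,dt=2\tr\big((AC(\Sigma))^2\big),\]
with equality if $\langle X\rangle_t=t\Sigma$. This is (i).

For (ii) we rescale the components and $g$ so that $\Sigma=\Id$. Then $A(\Sigma)=H$ and $\VV(\Sigma)=2\|H\|_2^2$, and the second equality in \eqref{exact} follows from (i). For the lower bound we treat random times at once. Let $T=T(Y)$, which may also depend on the times, have finite maximal risk.

Fix $x\in\R^d\setminus\{0\}$ and $L\ge1$. The compound Poisson process with jumps $\pm Lx$, each at rate $1/(2L^2\|x\|^2)$, belongs to $\mathcal M(\Id)$. With probability at least $1/(KL^2)$ it has exactly one jump, of size $Lx$ and at a uniform time. Therefore
\[\E\int_0^1\big(L^{-2}T(L\varphi_sx)-x^\top gx\big)^2ds\le KL^{-2},\]
where $K$ depends on $x$ and $T$. For $x=0$ the same follows from the process $X=0$. The right side is summable along $L=2^j$, and $\varphi$ takes each of its values on $(0,1]$ on a set of positive length. Along this sequence we thus have, almost surely,
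\begin{align}\label{single}
L^{-2}T(L\varphi_sx)\to x^\top gx\qquad\text{for all }s\in(0,1].
\end{align}

Now let the components of $X$ be independent, with jumps $\pm L$ at rate $1/(2L^2)$ each. Again $X\in\mathcal M(\Id)$. For an unordered pair $I\sim J$ with labels $l,l'$, consider the event that $X$ has exactly two jumps, one of $X^{(l)}$ in $I$ and one of $X^{(l')}$ in $J$. These events are disjoint. Given the times, their probability is $e^{-d/L^2}L^{-4}|I||J|$ if $I\ne J$, and half of this if $I=J$.

On such an event $\theta=L^2(g_{ll}+g_{l'l'})$. On the other hand, $Y=L\varphi_sx$ for any $s\in I\cap J$, where $x=\pm e_l\pm e_{l'}$ with the unit vectors $e_l$. Since $x^\top gx=g_{ll}+g_{l'l'}\pm2g_{ll'}$, relation \eqref{single} shows that $(T-\theta)^2=L^4(4g_{ll'}^2+o(1))$. Summing over the pairs and using Fatou's lemma, we obtain
\[\liminf_{L=2^j\to\infty}\E[(T-\theta)^2]\ge2\,\E\sum_{(I,J):\,I\sim J}g_{l(I)l(J)}^2|I||J|=\E\big[2\|H\|_2^2\big].\]
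This proves (ii). \qed

\section{Proof of Theorem \ref{theo2}}\label{appC}

By the usual localization \citep[Section 4.4.1]{jp2012}, we may assume that $b$ is bounded, that the spectrum of $c$ lies in $[2/K_0,K_0/2]$, and that $\|\delta(s,z)\|\le\gamma(z)$ for a bounded $\gamma\in L^2(\lambda)$. In the case of finite activity we also have $\lambda(\gamma>0)<\infty$. Replacing $W$ by $\int c^{-1/2}\sigma\,dW$, we may take $\sigma=c^{1/2}$. Put $e_q=\int\gamma^21_{\{\gamma\le1/q\}}d\lambda$, so that $e_q\to0$ as $q\to\infty$.

\begin{prop}\label{pilot}
We have $\|\hat c-c\|_\infty\toop0$.
\end{prop}

\begin{proof}
Extend $H_{[j]}$ by zeros. Then $\tr(g\tilde c_j)=mY^\top H_{[j]}Y$, and $\|H_{[j]}\|_2^2\le K\pi_n/m$ by \eqref{Hbound}. The process $X-X_0$ is the sum of a martingale of rate $K$ and a drift with bounded density. By Lemma \ref{lemmom}, applied conditionally on $\f_{j/m}$,
\[\E\Big[\Big|\tr(g\tilde c_j)-m\int_0^1\tr\big(\varphi_t^\top H_{[j]}\varphi_t\,d[X]_t\big)\Big|\;\Big|\;\f_{j/m}\Big]\le K\sqrt{m\pi_n}.\]
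The weight $\varphi_t^\top H_{[j]}\varphi_t$ is bounded, vanishes outside block $j$, and equals $g$ on the block except within $\pi_n$ of its ends. Given $\f_{j/m}$, the block contains an atom of $\mu$ with $\gamma>1/q$ with probability at most $\lambda(\gamma>1/q)/m$. The squared norms of its other jumps have a sum with mean at most $e_q/m$.

Since $g$ and $q$ are arbitrary, for each $\epsilon>0$ and all large $n$ we obtain
\[\PP\Big(\Big\|\tilde c_j-m\int_{j/m}^{(j+1)/m}c_t\,dt\Big\|>\epsilon\;\Big|\;\f_{j/m}\Big)\le\frac14\qquad\text{for all }j.\]
By the Azuma--Hoeffding inequality, the probability that at least half of some $k_n$ consecutive blocks are exceptional in this sense is at most $me^{-k_n/8}\to0$. The claim follows from $k_n/m\to0$ and the uniform continuity of $c$.
\end{proof}

From now on we replace $\hat c$ by the identity on every block where its spectrum leaves $[1/K_0,K_0]$. This changes the statistics with vanishing probability. Then $\hat c\in\KK$, and $\hat A$ is adapted. We decompose $X$ with two auxiliary integers $q>1/v$ and $r$, following \citet{jacod2008} and \citet{bv2015}.

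Let $S=(S_p)$ be the finitely many times of the atoms of $\mu$ with $\gamma>1/q$, and let $\Delta_p=\Delta X_{S_p}$. Then
\[X':=X-X_0-\sum_p\Delta_p1_{[S_p,1]}=F^q+\int_0^\cdot\sigma_s\,dW_s+M^q,\]
where $F^q$ is a drift whose density is bounded for fixed $q$, and $M^q$ is the compensated sum of the remaining jumps, which has rate $e_q$. Put $Y'=Y(X')$. If these atoms are added to $\f_0$, then $W$ remains a Brownian motion and the rest of $\mu$ remains a Poisson measure \citep[Proposition 2.1.10]{jp2012}. We apply Lemma \ref{lemmom} in this enlarged filtration. For a matrix $A$ which is adapted to the original one, $s\mapsto A\varphi_s$ is predictable, so that for measurable $\psi\ge0$
\begin{align}\label{comp}
\E\int_0^1\!\!\int\|A\varphi_s\|_2^2\,\psi(z)\,\mu(ds,dz)=\E\big[\|A\|_2^2\big]\int\psi\,d\lambda .
\end{align}

On $(i2^{-r},(i+1)2^{-r}]$ let $\bar c$ equal $c_{(i-1)^+2^{-r}}$, rounded to a finite $2^{-r}$-net of the matrices with spectrum in $[1/K_0,K_0]$. Then $\bar c$ has finitely many possible paths, and $\|\bar c-c\|_\infty\to0$ as $r\to\infty$. Put
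\[\bar X=\int_0^\cdot\bar c_s^{1/2}dW_s,\qquad U=Y(\bar X),\qquad\bar A=\tilde A(\bar c),\qquad\bar C=C(\bar c).\]
Because of the lag in the definition of $\bar c$, the matrix $\bar A$ is adapted once $m\ge2^r$. For each $\eta>0$, the difference $\tilde M^r=\int\sigma\,dW-\bar X$ coincides with a martingale of rate $\eta$ on an event whose probability tends to one as $r\to\infty$.

Let $\Omega_n$ be the event that the $S_p$ lie in distinct blocks $j_p\ge k_n$, at distance at least $\sqrt{\pi_n/m}$ from their ends. It depends only on $S$, and $\PP(\Omega_n)\to1$. We work on $\Omega_n$, and the matrices $\Lambda_p^L$ below are set to zero elsewhere. For $\emptyset\ne L\subset\{1,\dots,d\}$, $D=\{I_l(S_p):l\in L\}$ and $c'\in\KK$, let
\[R_p^L(c')=\big((C(c')_{[j_p]}^{-1})_{DD}\big)^{-1}\big(C(c')_{[j_p]}^{-1}\big)_{D,\II_{j_p}},\]
extended by zeros to an $\II\times\II$ matrix. It is bounded and Lipschitz in $c'$, and it is the identity on $D\times D$. Define the $\II\times d$ matrices
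\[\Lambda_p^\emptyset(c')=\tilde A(c')\varphi_{S_p},\qquad\Lambda_p^L(c')=R_p^L(c')^\top H\varphi_{S_p}.\]
For large $n$ their columns are supported on $\II_{j_p}$, and they are adapted for $c'=\hat c$ and for $c'=\bar c$. Note that $H$, $\tilde A(c')$ and $C(c')$ have no entries between distinct sets $\II_j$.

Let $L(p)$ be the set of non-zero coordinates of $\Delta_p$ if $|\Delta_p|_\infty>v$, and let $L(p)=\emptyset$ otherwise. Let $\bar\Delta_p$ be $\Delta_p$ rounded to the lattice $2^{-r}\mathbb Z^d$, and put $w_p=\Lambda_p^{L(p)}(\bar c)\bar\Delta_p$. The leading term and its variance are
\[G=U^\top\bar AU-\tr(\bar A\bar C)+2\sum_pw_p^\top U,\qquad\bar V=2\tr\big((\bar A\bar C)^2\big)+4\sum_pw_p^\top\bar Cw_p .\]
By Lemma \ref{lemdet} (a), both $n\bar V$ and $nV_n$ are at least $1/K$. We call a variable $\xi=\xi(n,r,q)$ \emph{small} if
\[\lim_{q\to\infty}\limsup_{r\to\infty}\limsup_{n\to\infty}\PP(|\xi|>\epsilon)=0\qquad\text{for all }\epsilon>0 .\]
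Part (i) of the theorem follows from the next three propositions, since the left side of \eqref{clt} does not depend on $q$ and $r$.

\begin{prop}\label{proprem}
The variable $\sqrt n(\hat\theta_n^v-\theta-G)$ is small.
\end{prop}

\begin{prop}\label{propclt}
For fixed $q$ and $r$ we have $\bar V^{-1/2}G\tols N$.
\end{prop}

\begin{prop}\label{propvar}
The variable $n(\hat V_n^v-\bar V)$ is small, and Theorem \ref{theo2} (ii) holds.
\end{prop}

\begin{proof}[Proof of Proposition \ref{proprem}]\hfill\\
$\bullet$ \emph{Detection of the jumps.} The jumps of $X'$ are bounded by $1/q<v$, so $\max_I|\Delta_IX'|<v$ with probability tending to one. By Doob's inequality, the oscillation of $X'$ within distance $2\pi_n$ of $S_p$ is $O_p(\pi_n^{1/2})=o_p(n^{-1/4})$. As $v$ is admissible, with probability tending to one
\[\hat D=\bigcup_pD_p,\qquad D_p=\{I_l(S_p):l\in L(p)\}.\]
Let $Y''$ be $Y'$ with the coordinates outside $\hat D$ set to zero. On this event,
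\begin{align}\label{YZ}
Y^\circ=Y'-Y''+\sum_{L(p)=\emptyset}\varphi_{S_p}\Delta_p,\qquad\hat Z=\sum_{L(p)\neq\emptyset}\big(\varphi_{S_p}\Delta_p+R_p^{L(p)}(\hat c)Y'\big).
\end{align}

\noindent$\bullet$ \emph{Expansion.} Apply \eqref{e1} and \eqref{e4} for each $p$ and each of the finitely many sets $L$. This shows that $\|Y''\|$ and $\|R_p^L(\hat c)Y'\|$ are $O_p(1)$. It also shows that $(\hat AY')_I=o_p(n^{-1/2})$ for $I\ni S_p$, because the rows of $\hat A$ have norm $o(n^{-1/2})$ by Lemma \ref{lemdet} (c). Insert \eqref{YZ} into \eqref{est}, and use \eqref{diag}, $\|H\|\le K\pi_n$ and $\theta=\tr(g[X']_1)+\sum_p\Delta_p^\top g\Delta_p$. We obtain
\begin{align}\label{expan}
\hat\theta_n^v-\theta=Q_{\hat A}(X',X')+2\sum_p\big(\Lambda_p^{L(p)}(\hat c)\Delta_p\big)^\top Y'+o_p(n^{-1/2}).
\end{align}

\noindent$\bullet$ \emph{The drift in the quadratic term.} By \eqref{e4}, $\|Y(F^q)\|$ is bounded, so $Y(F^q)^\top\hat AY(F^q)=o(n^{-1/2})$. Let $M=X'-F^q$, and let $F^{q,i}$ arise from $F^q$ by averaging its density over the dyadic intervals of length $2^{-i}$. Then $\sup_n\|Y(F^q)-Y(F^{q,i})\|\to0$ almost surely as $i\to\infty$, by \eqref{e4}, while $\|\hat AY(M)\|=O_p(n^{-1/2})$ by \eqref{e2}.

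The vector $Y(F^{q,i})$ is a linear combination, with bounded coefficients, of $2^id$ deterministic vectors $y$ with $\|y\|\le1$. Each $\hat Ay$ is adapted and has norm $o(n^{-1/2})$, so $y^\top\hat AY(M)=o_p(n^{-1/2})$ by \eqref{e1}. Altogether $Y(F^q)^\top\hat AY(M)=o_p(n^{-1/2})$.

\noindent$\bullet$ \emph{The martingales in the quadratic term.} With $M'=\tilde M^r+M^q$ we have
\[Q_{\hat A}(M,M)-Q_{\bar A}(\bar X,\bar X)=Q_{\hat A}(M',2\bar X+M')+Q_{\hat A-\bar A}(\bar X,\bar X).\]
Multiplied by $\sqrt n$, the first term on the right is small by \eqref{e3}. So is the second, since Lemma \ref{lemdet} (a) and Proposition \ref{pilot} give
\begin{align}\label{AA}
\lim_{r\to\infty}\limsup_{n\to\infty}n\,\E\big[\|\hat A-\bar A\|_2^2\big]=0 .
\end{align}
Finally, $Q_{\bar A}(\bar X,\bar X)=U^\top\bar AU-\tr(\bar A\bar C)$.

\noindent$\bullet$ \emph{The linear terms.} Fix $q$, $p$ and $L$. Apply \eqref{comp} with $\psi=1_{\{\gamma>1/q\}}$ to $H$, $\hat A$ and $\hat A-\bar A$. Together with \eqref{AA} and the properties of $R_p^L$, this shows that $\|\Lambda_p^L(\hat c)\|=O_p(n^{-1/2})$, and that $\sqrt n\|\Lambda_p^L(\hat c)-\Lambda_p^L(\bar c)\|$ vanishes in probability as first $n$ and then $r$ tends to infinity.

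We now examine $\Lambda_p^L(\hat c)^\top Y'$. A drift with bounded density contributes $o_p(n^{-1/2})$ by \eqref{e4}, as the support is a single block. For $q'>q$, the process $M^q-M^{q'}$ consists of such a drift and finitely many jumps, which miss block $j_p$ with probability tending to one. Applying \eqref{e1} to $M^{q'}$ and letting $q'\to\infty$, we see that $M^q$ contributes $o_p(n^{-1/2})$ as well.

By \eqref{e1} we may then drop $\tilde M^r$ and replace $\hat c$ by $\bar c$ and $\Delta_p$ by $\bar\Delta_p$. For fixed $q$, the errors multiplied by $\sqrt n$ vanish in probability as first $n$ and then $r$ tends to infinity. Hence the sum in \eqref{expan} may be replaced by $\sum_pw_p^\top U$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propclt}]
Let the $\zeta_i$ be independent and standard normal, and let $\xi=\sum_i\alpha_i(\zeta_i^2-1)+\sum_i\beta_i\zeta_i$. If $\max_i|\alpha_i|\to0$ and the variance of $\xi$ stays bounded, then
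\begin{align}\label{gauss}
\E[e^{\mathrm i\xi}]=\prod_i(1-2\mathrm i\alpha_i)^{-1/2}\exp\Big(-\mathrm i\alpha_i-\frac{\beta_i^2}{2(1-2\mathrm i\alpha_i)}\Big)=e^{-\operatorname{Var}(\xi)/2}+o(1).
\end{align}

Partition $\Omega$ into countably many events, which do not depend on $n$, according to the path of $\bar c$, the number of the $S_p$ and the values of all $L(p)$ and $\bar\Delta_p$. On one such event, $(G,\bar V)$ coincides with the pair $(G^*,V^*)$ obtained by freezing these values. This pair is a function of $(W,S)$, and $W$ is independent of $S$.

Given $S$, the variable $G^*/\sqrt{V^*}$ has the form of $\xi$, with variance one and with $\max_i|\alpha_i|\to0$ by Lemma \ref{lemdet} (c). Its linear part is a Wiener integral over a bounded number of blocks. So its covariance with $\int f^\top dW$ tends to zero for each deterministic $f\in L^2$. Applying \eqref{gauss} to $uG^*/\sqrt{V^*}+\int f^\top dW$, we find
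\[\E\big[\Psi e^{\mathrm iuG^*/\sqrt{V^*}}\big]\to\E[\Psi]\,e^{-u^2/2}\]
for $\Psi=\chi(S)\exp(\mathrm i\int f^\top dW)$, where $\chi$ is bounded and vanishes unless $S$ has the prescribed length. These variables are total among the integrable functions of $(W,S)$ with this support. By conditioning on $(W,S)$, the convergence extends to all bounded $\f$-measurable $\Psi$ which vanish outside the chosen event. Summing over the events gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propvar}]
By Lemma \ref{lemdet} (a) and (c), both $2n\tr((\hat A\hat C)^2)$ and $2n\tr((\bar A\bar C)^2)$ differ from $n\VV(c)$ by a small term. Put $w^\circ=\sum_{L(p)=\emptyset}w_p$. By \eqref{YZ},
\[\hat AY^\circ-\bar AU-w^\circ=(\hat A-\bar A)U+\hat AY(\tilde M^r+M^q)+\hat A\big(Y(F^q)-Y''\big)+\sum_{L(p)=\emptyset}\big(\Lambda_p^\emptyset(\hat c)\Delta_p-w_p\big).\]
The norm of this vector times $\sqrt n$ is small, by \eqref{e2}, \eqref{AA}, Lemma \ref{lemdet} (c) and the bounds for $\Lambda_p^\emptyset$ above. The same estimates for fixed $q$ and $r$ show that $\sqrt n\|\hat AY^\circ\|$ is tight. Hence $n\|\hat C^{1/2}\hat AY^\circ\|^2-n\|\bar C^{1/2}(\bar AU+w^\circ)\|^2$ is small.

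Freeze the discrete variables as in the previous proof. Given $S$, the Gaussian quadratic form $\|\bar C^{1/2}(\bar AU+w^\circ)\|^2$ then has mean $\tr((\bar A\bar C)^2)+w^{\circ\top}\bar Cw^\circ$. Its variance is at most $K\|\bar A\|^2(\|\bar A\|_2^2+\|w^\circ\|^2)=o_p(n^{-2})$. Up to $1/n$ times a small term, the first two terms of \eqref{varest} therefore add up to $2\tr((\bar A\bar C)^2)+4w^{\circ\top}\bar Cw^\circ$.

For $L(p)\neq\emptyset$, let $a_p$ and $\Gamma_p$ be the quantities in \eqref{Zc} for $(c;S_p,\Delta_p)$. By \eqref{krig}, \eqref{comp} and \eqref{YZ} we have $a_p=O_p(n^{-1/2})$ and $\hat a_{D_p}=a_p+O_p(\pi_n)$. By Lemma \ref{lemdet} (d) and Proposition \ref{pilot}, the matrix $((\hat C^{-1})_{\hat D\hat D})^{-1}$ differs by $o_p(1)$ from the block diagonal matrix of the $\Gamma_p$. Moreover, with $R=R_p^{L(p)}(\bar c)$, the matrix $R\bar CR^\top$ equals $((\bar C_{[j_p]}^{-1})_{D_pD_p})^{-1}$ on $D_p\times D_p$ and vanishes elsewhere. It is close to $\Gamma_p$ for the same reason. So the last term of \eqref{varest} and $4\sum_{L(p)\ne\emptyset}w_p^\top\bar Cw_p$ both equal $\sum_{L(p)\ne\emptyset}\ZZ(c;S_p,\Delta_p)$, up to $1/n$ times a small term. This proves the first claim.

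We have also shown that $n(\hat V_n^v-V_n)$ differs by a small term from
\[4n\sum_{L(p)=\emptyset}\|\bar C^{1/2}\bar A\varphi_{S_p}\Delta_p\|^2-n\sum_{0<|\Delta X_s|_\infty\le v}\ZZ(c;s,\Delta X_s).\]
By \eqref{krig}, $\ZZ(c;s,x)\le K\|H\varphi_s\|_2^2\|x\|^2$. Thus \eqref{comp} bounds the expectation of each of the two terms by $K\int(\gamma^2\wedge dv^2)\,d\lambda$, uniformly in $n$, $r$ and $q$. This tends to zero with $v$, which gives (ii).
\end{proof}

It remains to prove (iii). The statistics are measurable with respect to the countably generated $\sigma$-algebra of $X$, so \eqref{clt} amounts to the convergence of countably many expectations. A diagonal argument in (i) and (ii) then yields the sequence $v_n$.

In the case of finite activity we run the above proof with $q=\infty$. That is, $S$ comprises all atoms with $\gamma>0$, and $M^q=0$. We let $L(p)$ be the set of non-zero coordinates of $\Delta_p$ for every $p$. The Burkholder--Davis--Gundy inequality gives $\E\sum_I|\Delta_IX'|^8\le K\sum_I|I|^4$, so that $\max_I|\Delta_IX'|=O_p(n^{-3/8})$. With $v_n=n^{-1/4}$ we therefore have $\hat D=\bigcup_pD_p$ with probability tending to one. The threshold enters nowhere else, and both sums in the last display vanish. \qed

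\section{Proofs of Theorem \ref{theo3} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{theo3}]
Fix $\vartheta=(c,x_1,\dots,x_k)\in\mathcal U$, and write $C=C(c)$, $A=A(c)$ and $\VV=\VV(c)$.

\noindent$\bullet$ \emph{The direction for the volatility.} The matrix $\Xi=2CAC/\sqrt\VV$ satisfies
\[\|\Xi\|_2\le K,\qquad\tr\big((C^{-1}\Xi)^2\big)=2,\qquad\tr(A\Xi)=\sqrt\VV ,\]
and by \eqref{foc} it is supported on the overlapping pairs. Choose $\eta_n\to\infty$ so slowly that Assumption \ref{ties} holds with $L=\eta_n^2$. Call a pair $I\sim J$ bad if $|I\cap J|\le\eta_n^2\sqrt{|I||J|/n}$ or $|\Xi_{IJ}|>\eta_nn^{-1/2}$. There are $o(n)+Kn/\eta_n^2=o(n)$ bad pairs. Let $\dot C$ be $\Xi$ with the bad entries deleted.

Put $\Xi_i=2CA_iC/\sqrt\VV$ with $A_i$ from Lemma \ref{lemdet} (b). The sum of the fourth powers of its entries is at most $\|\Xi_i\|_4^4=O(1/n)$ for fixed $i$. By the Cauchy--Schwarz inequality,
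\[\|\Xi-\dot C\|_2^2\le2\|\Xi-\Xi_i\|_2^2+o(n^{1/2})\|\Xi_i\|_4^2\le K\varrho^{2i}+o(1).\]
Hence $\|\Xi-\dot C\|_2\to0$.

Define a continuous symmetric matrix function $h$ as follows. On $I\cap J$, its entry with indices $(l(I),l(J))$ is the tent function which vanishes at the endpoints and has integral $\sqrt{|I||J|}\,\dot C_{IJ}$. Then $C(h)=\dot C$, and the entries of $h$ are bounded by $2/\eta_n$. Using \eqref{diag}, we get
\begin{align}\label{hprop}
\|\dot C\|\le\|h\|_\infty\to0,\qquad\tr\big((C^{-1}\dot C)^2\big)\to2,\qquad\int_0^1\tr(gh_t)\,dt=\tr(A\dot C)=\sqrt\VV+o(n^{-1/2}).
\end{align}

\noindent$\bullet$ \emph{The directions for the jumps.} For $s\in(0,1)$, let $D$, $a$ and $\Gamma$ be the quantities in \eqref{Zc} for $(c;s,x_p(s))$. Let $z_p(s)$ be the vector supported on $D$ which equals $\Gamma a/\sqrt{a^\top\Gamma a}$ there. If $a=0$, use the vector of ones in place of $a$. Then $z_p(s)^\top C^{-1}z_p(s)=1$. Define $\dot x_p(s)\in\R^d$ by $\varphi_s\dot x_p(s)=z_p(s)$. Its coordinates outside $L_p$ vanish, and
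\begin{align}\label{xprop}
\|\dot x_p\|_\infty\le K\pi_n^{1/2},\qquad2x_p(s)^\top g\,\dot x_p(s)=2\sqrt{a^\top\Gamma a}=\ZZ(c;s,x_p(s))^{1/2}.
\end{align}
For $u=(u_0,\dots,u_k)\in\R^{k+1}$, put $\vartheta_n(u)=(c+u_0h,x_1+u_1\dot x_1,\dots,x_k+u_k\dot x_k)$. For fixed $u$ this parameter lies in $\mathcal U$ for all large $n$.

\noindent$\bullet$ \emph{The local experiment.} Condition on the jump times $\tau_p$, which are almost surely distinct. Under $\vartheta_n(u)$, the vector $Y$ is normal with covariance $C+u_0\dot C$ and mean $y_0+\sum_pu_pz_p(\tau_p)$, where $y_0=\sum_p\varphi_{\tau_p}x_p(\tau_p)$. Let $\zeta=C^{-1/2}(Y-y_0)$, $B=C^{-1/2}\dot CC^{-1/2}$ and $f_p=C^{-1/2}z_p(\tau_p)$. The unit vectors $f_p$ are asymptotically orthogonal by Lemma \ref{lemdet} (d). By \eqref{hprop}, an expansion in the eigenbasis of $B$ shows that under $u=0$ the log-likelihood ratio equals
\[u^\top\xi_n-\|u\|^2/2+o_p(1),\qquad\xi_n=\Big(\tfrac12(\zeta^\top B\zeta-\tr B),\,f_1^\top\zeta,\dots,f_k^\top\zeta\Big)^\top .\]
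By \eqref{gauss}, $\xi_n$ is asymptotically standard normal.

Write $\theta(u)$ and $V_n(u)$ for the target and the bound under $\vartheta_n(u)$. Recall that $V_n(0)\ge1/(Kn)$ and $\pi_n=o(n^{-1/2})$. So \eqref{hprop} and \eqref{xprop} give
\[V_n(0)^{-1/2}\big(\theta(u)-\theta(0)\big)=\alpha_n^\top u+o(1),\]
where $\alpha_n$ is the unit vector whose squared coordinates are proportional to the terms of \eqref{bound}. Also $V_n(u)/V_n(0)\to1$, since $C$ changes by a factor $1+o(1)$ in the semidefinite order and each vector $a$ changes by $O(\pi_n)$.

Every subsequence has a further one along which $\alpha_n\to\alpha$ and the pair $(V_n(0)^{-1/2}(T_n-\theta(0)),\xi_n)$ converges in law under $u=0$, in $[-\infty,\infty]\times\R^{k+1}$. By Le Cam's third lemma, the first coordinate then converges under each $u$ to the law of a randomized statistic $T$ in the experiment $\mathcal N(u,\Id)$; see the proof of Theorem 7.10 in \citet{vdv1998}. The conditional risk at $\vartheta_n(u)$ thus tends to $\E_u[\ell(T-\alpha^\top u)]$.

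Under the prior $u\sim\mathcal N(0,\beta\,\Id)$, the posterior law of $\alpha^\top u$ is normal with variance $\beta/(1+\beta)$. By Anderson's lemma \citep[Lemma 8.5]{vdv1998}, the prior mean of the limiting risk is at least
\[\E\big[\ell\big(\sqrt{\beta/(1+\beta)}\,N\big)\big].\]
This value depends neither on the subsequence nor on the jump times. Now $\sup_{\mathcal U}R_n(T_n,\cdot)$ is at least the prior mean of $1_{\{\vartheta_n(u)\in\mathcal U\}}R_n(T_n,\vartheta_n(u))$. We apply Fatou's lemma in $u$ and in the jump times, and let $\beta\to\infty$. This proves (i).

\noindent$\bullet$ \emph{Part (ii).} Fix $n$. Given the jump times, the law of $Y$ is continuous in $\vartheta$ in total variation, and $\theta$ and $V_n$ are continuous as well. So $R_n(T_n,\cdot)$ is continuous. The sets $\{\vartheta:\sup_{n\ge j}R_n(T_n,\vartheta)\le\E[\ell(N)]-1/j\}$, $j\ge1$, are therefore closed, and they have empty interior by (i). Their union is the set in question.

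\noindent$\bullet$ \emph{Part (iii).} Realize $\tau_p$ as the first point of a Poisson process with intensity $(1-t)^{-1}$, obtained by thinning $\mu$. Take $T_j=1-1/j$ if some $\tau_p$ exceeds this value, and $T_j=\infty$ otherwise. Then the processes \eqref{sub} for $\vartheta_n$ satisfy Assumption \ref{coeff} with finite activity, with common bounds and with common $W$ and $\mu$. In Appendix \ref{appC}, define $\bar c$, $\bar\Delta_p$ and $L(p)$ from the limit $\vartheta$. The volatilities are equicontinuous and converge uniformly, and the jump sizes converge with a fixed set of non-zero coordinates. So all estimates there hold along $\vartheta_n$, and $V_n^{-1/2}(\hat\theta_n^{v_n}-\theta)$ is asymptotically standard normal.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $0\le C\le C'$, then $\tr(ACAC)\le\tr(ACAC')\le\tr(AC'AC')$. So $\VV$ is monotone, and it is homogeneous of degree two.

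The upper bound in (i) is Theorem \ref{theo1} (i). For the lower bound, apply Theorem \ref{theo3} (i) with $k=0$, $\ell(x)=x^2\wedge L$ and $\mathcal U=\{c:(1-\epsilon)\Sigma<c_t<\Sigma\text{ for all }t\}$. On this set $\VV(c)\ge(1-\epsilon)^2\VV(\Sigma)$. Then let $L\to\infty$ and $\epsilon\to0$.

For (ii) take $\mathcal U=\{c:\Sigma<c_t<(1+\epsilon)\Sigma\text{ for all }t\}$. Given $c\in\mathcal U$, let $M^L$ have the $2d$ jumps $\pm L^{-1/2}(c_t-\Sigma)^{1/2}e_l$, each at rate $L/2$. Then $X=\Sigma^{1/2}W+M^L\in\mathcal J_\epsilon$ for large $L$. Fix $n$ and let $L\to\infty$. The vector $Y(M^L)$ converges in law to $\mathcal N(0,C(c-\Sigma))$. After convolution with $\mathcal N(0,C(\Sigma))$ the densities converge pointwise, so the law of $Y$ tends to $\mathcal N(0,C(c))$ in total variation. Moreover $\theta\toop\int\tr(gc_t)\,dt$. As $\ell$ is uniformly continuous and $\VV(\Sigma)\le\VV(c)$, the supremum over $\mathcal J_\epsilon$ is at least $\sup_{\mathcal U}R_n(T,\cdot)$. Theorem \ref{theo3} (i) finishes the proof.
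\end{proof}

\section{Proof of Proposition \ref{gap}}

Let $C=C(c)$ and $B=\Pi(CHC)$. Since $\tr(BCHC)=\|B\|_2^2$ and $\|C\|\le2$,
\[\VV(c)\le2\tr\big(((H-B/4)C)^2\big)\le2\tr\big((HC)^2\big)-\|B\|_2^2/2 .\]
For $t\in\mathcal T$, let $I$ and $I'$ be the intervals of the observed component which end and start at $t$. They are disjoint, and exactly one interval $J$ of the other component meets both. It has $|I\cap J|=\Delta_t^-$ and $|I'\cap J|=\Delta_t^+$. Therefore
\[B_{II'}=C_{IJ}H_{JI'}+H_{IJ}C_{JI'}=\frac\rho2\Big(\Delta_t^-\sqrt{|I'|/|I|}+\Delta_t^+\sqrt{|I|/|I'|}\Big),\]
and so $B_{II'}^2=B_{I'I}^2\ge\rho^2\Delta_t^-\Delta_t^+$. Summing over $t\in\mathcal T$ gives the claim. \qed

\begin{thebibliography}{99}

\bibitem[Anderson(1957)]{anderson1957}
Anderson, T.~W. (1957). Maximum likelihood estimates for a multivariate normal distribution when some observations are missing. \emph{J. Amer. Statist. Assoc.} 52, 200--203.

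\bibitem[Barndorff-Nielsen and Shephard(2004)]{bs2004}
Barndorff-Nielsen, O.~E. and Shephard, N. (2004). Econometric analysis of realized covariation: high frequency based covariance, regression, and correlation in financial economics. \emph{Econometrica} 72, 885--925.

\bibitem[Bibinger et~al.(2014)]{bhmr2014}
Bibinger, M., Hautsch, N., Malec, P. and Rei{\ss}, M. (2014). Estimating the quadratic covariation matrix from noisy observations: local method of moments and efficiency. \emph{Ann. Statist.} 42(4). arXiv:1303.6146.

\bibitem[Bibinger and Vetter(2015)]{bv2015}
Bibinger, M. and Vetter, M. (2015). Estimating the quadratic covariation of an asynchronously observed semimartingale with jumps. \emph{Ann. Inst. Statist. Math.} 67, 707--743. arXiv:1305.3068.

\bibitem[Bibinger and Winkelmann(2015)]{bw2015}
Bibinger, M. and Winkelmann, L. (2015). Econometrics of co-jumps in high-frequency data with noise. \emph{J. Econometrics} 184, 361--378.

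\bibitem[Cl\'ement et~al.(2013)]{cdg2013}
Cl\'ement, E., Delattre, S. and Gloter, A. (2013). An infinite dimensional convolution theorem with applications to the efficient estimation of the integrated volatility. \emph{Stochastic Process. Appl.} 123, 2500--2521.

\bibitem[Cl\'ement et~al.(2014)]{cdg2014}
Cl\'ement, E., Delattre, S. and Gloter, A. (2014). Asymptotic lower bounds in estimating jumps. \emph{Bernoulli} 20, 1059--1096.

\bibitem[Dalalyan and Yoshida(2011)]{dy2011}
Dalalyan, A. and Yoshida, N. (2011). Second-order asymptotic expansion for a non-synchronous covariation estimator. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 47, 748--789.

\bibitem[Demko et~al.(1984)]{dms1984}
Demko, S., Moss, W.~F. and Smith, P.~W. (1984). Decay rates for inverses of band matrices. \emph{Math. Comp.} 43, 491--499.

\bibitem[Hayashi and Yoshida(2005)]{hy2005}
Hayashi, T. and Yoshida, N. (2005). On covariance estimation of non-synchronously observed diffusion processes. \emph{Bernoulli} 11, 359--379.

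\bibitem[Hayashi and Yoshida(2008)]{hy2008}
Hayashi, T. and Yoshida, N. (2008). Asymptotic normality of a covariance estimator for nonsynchronously observed diffusion processes. \emph{Ann. Inst. Statist. Math.} 60, 367--406.

\bibitem[Hayashi and Yoshida(2011)]{hy2011}
Hayashi, T. and Yoshida, N. (2011). Nonsynchronous covariation process and limit theorems. \emph{Stochastic Process. Appl.} 121, 2416--2454.

\bibitem[Holtz(2018)]{holtz2018}
Holtz, S. (2018). Asymptotic efficiency for covariance estimation under noise and asynchronicity. arXiv:1809.02360.

\bibitem[Jacod(2008)]{jacod2008}
Jacod, J. (2008). Asymptotic properties of realized power variations and related functionals of semimartingales. \emph{Stochastic Process. Appl.} 118, 517--559.

\bibitem[Jacod and Protter(2012)]{jp2012}
Jacod, J. and Protter, P. (2012). \emph{Discretization of Processes}. Springer, Heidelberg.

\bibitem[Jacod and Rei{\ss}(2014)]{jr2014}
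Jacod, J. and Rei{\ss}, M. (2014). A remark on the rates of convergence for integrated volatility estimation in the presence of jumps. \emph{Ann. Statist.} 42, 1131--1144.

\bibitem[Koike(2016)]{koike2016}
Koike, Y. (2016). Quadratic covariation estimation of an irregularly observed semimartingale with jumps and noise. \emph{Bernoulli} 22, 1894--1936.

\bibitem[Ogihara(2015)]{ogihara2015}
Ogihara, T. (2015). Local asymptotic mixed normality property for nonsynchronously observed diffusion processes. \emph{Bernoulli} 21, 2024--2072.

\bibitem[Ogihara and Uehara(2026)]{ou2026}
Ogihara, T. and Uehara, Y. (2026). Gaussian quasi-likelihood estimation for nonsynchronously observed L\'evy processes. arXiv:2611.25329.

\bibitem[Ogihara and Yoshida(2014)]{oy2014}
Ogihara, T. and Yoshida, N. (2014). Quasi-likelihood analysis for nonsynchronously observed diffusion processes. \emph{Stochastic Process. Appl.} 124, 2954--3008.

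\bibitem[Rao(1971)]{rao1971}
Rao, C.~R. (1971). Minimum variance quadratic unbiased estimation of variance components. \emph{J. Multivariate Anal.} 1, 445--456.

\bibitem[Renault et~al.(2017)]{rsw2017}
Renault, E., Sarisoy, C. and Werker, B.~J.~M. (2017). Efficient estimation of integrated volatility and related processes. \emph{Econometric Theory} 33, 439--478.

\bibitem[van~der Vaart(1998)]{vdv1998}
van der Vaart, A.~W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press, Cambridge.

\end{thebibliography}

\end{document}
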